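\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\X{\mathfrak X}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\unK{\underline K}
\newcommand\MM{\mathbf M}
\newcommand\zz{{z,z',\xi}}
\newcommand\sine{{\mathrm{sine}}}
\newcommand\airy{{\mathrm{Airy}}}
\newcommand\g{{\mathrm{gamma}}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Projj{Proj}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Difference operators and total variation]{Difference operators and
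total variation convergence of determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A limit theorem for determinantal point processes is usually a statement about
a bounded part of the space. One shows that the correlation kernels converge
and concludes that the law of the configuration converges in every fixed
window. This leaves open how large a piece of the configuration the limit
describes, and how accurately. Both questions concern $d_W$, the total
variation distance between the laws of two random configurations observed in
a window $W$.

Olshanski \cite{Ol} derived several limit theorems on the lattice by a method
going back to \cite{BO-JAlg} (see also \cite{BO-ASEP}). His kernels are
spectral projections of difference operators, and convergence of the
coefficients of the operators implies strong convergence of the projections.
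In this way he passes from the z--measures on Young diagrams to the poissonized
Plancherel measure, from the latter to the discrete sine process, and from the
z--measures to the Gamma kernel process. A fourth transition, to the Airy
kernel, is treated heuristically.

The first transition takes place on the countable set of diagrams, so by
Scheff\'e's lemma it holds in total variation on the whole lattice. Our aim is
to find the exact order of $d_W$ in the other three, for windows of all sizes.
The answers are as follows. The lower bounds require the window to exceed a
fixed size and the limit parameter to be close enough to its limit.

\begin{itemize}

\item For the Plancherel measure on diagrams with $n$ boxes, or its
poissonization, and a window of length $L$ in the bulk, the distance to the
discrete sine process is
$$
d_W\asymp\min\bigl(1,\;L^2/\sqrt n\,\bigr).
$$
The poissonized case follows from a theorem about arbitrary difference
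operators whose coefficients vary slowly near the window (Theorem
\ref{T:sine}).

\item For the same measures and the window to the right of
$2\sqrt n-Un^{1/6}$, the distance to the Airy process, rounded to the lattice,
is
$$
d_W\asymp\min\bigl(1,\;U^{5/2}n^{-1/3}\bigr).
$$
Consequently, the first $k$ rows of a Plancherel diagram approach the first $k$
Airy points in total variation if and only if $k=o(n^{1/5})$ (Theorem
\ref{T:airy}, Corollaries \ref{C:rows} and \ref{C:fixed}).

\item For the z--measure with parameters $(z,z',\xi)$ and the window $[-L,L]$,
the distance to the Gamma kernel process is
$$
d_W\asymp\min\bigl(1,\;((1-\xi)L)^{1-|\Re(z-z')|}\bigr),
$$
with an extra squared logarithm when $z=z'$ (Theorem \ref{T:gamma}).

\end{itemize}

In each case $d_W\to1$ for windows much larger than the critical one.

Convergence in fixed windows is classical: see \cite{BDJ}, \cite{Ok-RM},
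\cite{BOO}, \cite{Jo} for the Plancherel measure, \cite{BKMM} for discrete
orthogonal polynomial ensembles, and \cite{BO-Gamma} for the Gamma kernel. The
last limit was strengthened in \cite{Ol-QI} to convergence in a weighted
operator topology, without a rate. Operator methods in the continuum were
developed in \cite{Bor-SL} and \cite{DL}. For the classical compact groups,
upper bounds on the distance between the \emph{numbers} of points in growing
windows appear in \cite{MM} and \cite{Cai}. For the first row of a Plancherel
diagram, Baik and Jenkins \cite{BJ} found the first correction to the
Tracy--Widom law in the poissonized case, and the error bound
$O(n^{-1/6}\sqrt{\log n})$ for fixed $n$. Bornemann \cite{Bor} obtained complete
expansions, which for fixed $n$ rest on a ``tameness hypothesis''. Our
depoissonization works to all orders, for all events in the window, and
needs no such hypothesis (Theorem \ref{T:depois}). We are not aware of earlier
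two--sided estimates of $d_W$ for these transitions.

Two limitations should be stated. Our edge theorem concerns the Plancherel
measure only; it uses contour integrals and not the Mosco convergence suggested
in \cite{Ol}. Also, we do not compute the limit of $d_W$ for windows of exactly
the critical size.

The paper is arranged as follows. In \S\ref{S:def} we reduce upper and lower
bounds for $d_W$ to estimates of kernels. In \S\ref{S:model} we recall the
models. The bulk and the edge are treated in \S\ref{S:sine} and
\S\ref{S:airy}, and \S\ref{S:depois} transfers these results to a fixed number
of boxes. The Gamma kernel is the subject of \S\ref{S:gamma}.

\section{Definitions}\label{S:def}

Let $\X$ be a countable set. A complex measure $P$ on the subsets $X\subset\X$
has \emph{correlation kernel} $K$ if $P(X\supset S)=\det[K(x,y)]_{x,y\in S}$
for all finite $S$. Every operator $0\le K\le1$ in $\ell^2(\X)$ is the kernel
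of a unique probability measure \cite{So}. If $K$ is also of trace class, and
$S_f=\sum_{x\in X}f(x)$ with $f$ real and bounded, then
\begin{equation}\label{moments}
\begin{gathered}
\E S_f=\tr fK,\qquad \Var S_f=\tr f^2K-\tr(fK)^2\le\tr f^2K,\\
\E e^{iS_f}=\det\bigl(1+(e^{if}-1)K\bigr).
\end{gathered}
\end{equation}
If $K$ is a projection and $\tr|f|K<\infty$, then
$\Var S_f=\frac12\sum_{x,y}(f(x)-f(y))^2|K(x,y)|^2$. The same formulas hold
for kernels on $\R$.

For $W\subset\X$ we let $d_W(P,P')$ be the supremum of $|P(F)-P'(F)|$ over the
events $F$ determined by $X\cap W$. It increases with $W$. The definition
extends to random multisets. We write $K_W$ for the compression of $K$ to
$\ell^2(W)$, and $\Vert\cdot\Vert_1$, $\Vert\cdot\Vert_2$ for the trace and
Hilbert--Schmidt norms. The notation $A\lesssim B$ means $A\le CB$, where $C$
depends only on the data declared fixed, and $A\asymp B$ means
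$A\lesssim B\lesssim A$.

For selfadjoint kernels, the next estimate follows, with a better constant,
from a bound for free fermion states in \cite{BMEL}; see also \cite{BPT}. We
need it for non--selfadjoint perturbations as well.

\begin{Proposition}\label{P:upper}
Let $P$ and $P'$ be complex measures with kernels $K$ and $K'$, where
$0\le K\le1$. Then the variation norm of $P'-P$ is at most
$\exp(4\Vert K'-K\Vert_1)-1$.
\end{Proposition}

\begin{proof}
The variation norm is the supremum of the norms of the restrictions to finite
windows, so we may assume $\X$ finite. Let $a^*(f)$ and $a(f)$ be the creation
and annihilation operators in the exterior algebra of $\ell^2(\X)$. The
monomials $F=a^*(f_m)\cdots a^*(f_1)a(g_1)\cdots a(g_m)$ span a
$C^*$--algebra, on which any matrix $K$ defines a linear functional
$\omega_K(F)=\det[\langle g_i,Kf_j\rangle]$. On the subalgebra generated by the
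occupation numbers, $\omega_K$ is integration against the measure with kernel
$K$. If $0\le K\le 1$, then $\omega_K$ is a state \cite{PS}.

For unit vectors $v,w$ put $\mathcal TF=\{a(w),[F,a^*(v)]\}$, where the braces
denote the anticommutator. Then $\Vert\mathcal T\Vert\le4$. On a monomial, the
anticommutation relations give
$$
\mathcal TF=\sum_{i,j}(-1)^{i+j}\langle g_i,v\rangle\langle w,f_j\rangle F_{ij},
$$
where $F_{ij}$ is $F$ with $a(g_i)$ and $a^*(f_j)$ deleted. By the formula for
a rank one perturbation of a determinant,
$\omega_{K+cvw^*}=\omega_K\circ(1+c\mathcal T)$ for every matrix $K$. The
singular value decomposition of $K'-K$ now gives
$\omega_{K'}=\omega_K\circ\prod_k(1+c_k\mathcal T_k)$ with
$\sum|c_k|=\Vert K'-K\Vert_1$. The claim follows.
\end{proof}

The next proposition shows that the trace norm also gives the right lower bound
whenever a linear statistic of bounded variance detects it. The set
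$\widehat W$ will differ from $W$ only in \S\ref{S:airy}.

\begin{Proposition}\label{P:two}
Let $W\subset\widehat W$ be countable sets and let $\pi:\widehat W\to W$ be the
identity on $W$. Let $X\subset W$ and $Y\subset\widehat W$ be determinantal,
with trace class kernels $0\le K\le1$ and $0\le\widehat K\le1$. Put
$K'=\widehat K_W$ and $Y_1=Y\setminus W$, and assume
$$
\Vert K-K'\Vert_1+\E|Y_1|\le\delta.
$$
Let $d$ be the total variation distance between $X$ and the multiset $\pi(Y)$.

{\rm(i)} We have $d\lesssim\delta$.

{\rm(ii)} Fix $V,\kappa>0$. Suppose that some $f:W\to[-1,1]$ satisfies
$$
\Var\sum_{y\in Y}f(\pi y)\le V,\qquad
|\tr f(K-K')|-\E\sum_{y\in Y_1}|f(\pi y)|\ge\kappa\delta.
$$
Then $d\gtrsim\min(1,\delta)$ and $1-d\lesssim1/\delta$.
\end{Proposition}

\begin{proof}
The process $Y\cap W$ has kernel $K'$ and differs from $\pi(Y)$ with
probability at most $\delta$. So (i) follows from Proposition \ref{P:upper}.

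For (ii), let $S$, $S_0$, $S_1$ be the sums of $f\circ\pi$ over $X$, $Y\cap W$,
$Y_1$. By \eqref{moments}, $\Var S_1\le\delta$. Hence
$\Var S_0\le2V+2\delta$, and $\Var S\le\Var S_0+3\delta$. The means of $S$ and
$S_0+S_1$ differ by at least $\kappa\delta$, so Chebyshev's inequality gives
$1-d\lesssim1/\delta$.

It remains to prove $d\gtrsim\delta$ when $\delta$ is bounded. Let
$0<\tau\le\frac12$, $g=e^{i\tau f}-1$ and $K_t=K'+t(K-K')$. Then
$$
\log\frac{\det(1+gK)}{\det(1+gK')}
=\int_0^1\tr\bigl[(1+gK_t)^{-1}g(K-K')\bigr]dt
=i\tau\tr f(K-K')+O(\tau^2\delta).
$$
Also $|\det(1+gK')|=|\E e^{i\tau S_0}|=1+O(\tau^2)$. Therefore
$$
|\E e^{i\tau S}-\E e^{i\tau S_0}|=\tau|\tr f(K-K')|+O(\tau^2\delta).
$$
Since $|\E e^{i\tau(S_0+S_1)}-\E e^{i\tau S_0}|\le\tau\E|S_1|$, we obtain
$2d\ge\tau\kappa\delta-O(\tau^2\delta)$. Take $\tau$ to be a small constant.
\end{proof}

\section{Z--measures and Plancherel measures}\label{S:model}

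The facts in this section are known; see \cite{Ol} and the papers cited below.
We identify a Young diagram $\la\in\Y$ with the configuration
$\{\la_i-i+\frac12:i\ge1\}$ on $\Z'=\Z+\frac12$. Let $\{e_x\}$ be the natural
basis of $\ell^2(\Z')$, let $Te_x=e_{x+1}$, and let $\Pi$ be the projection onto
the span of the $e_x$ with $x<0$. For a selfadjoint operator $D$, we write
$\Projj_+(D)$ for its spectral projection onto $(0,\infty)$.

\subsection{Z--measures}
Let $0<\xi<1$. Assume either that $z'=\bar z\notin\R$ (principal series), or
that $z,z'$ lie between the same two consecutive integers (complementary
series). The z--measure $P_\zz$ gives $\la$ the weight
$$
(1-\xi)^{zz'}\xi^{|\la|}\left(\frac{\dim\la}{|\la|!}\right)^2
\prod_{(i,j)\in\la}(z+j-i)(z'+j-i).
$$
The mean of $|\la|$ is $\xi zz'/(1-\xi)$. Put $a_k=\sqrt{(z+k)(z'+k)}>0$ for
$k\in\Z$. By \cite{BO-MMJ}, $P_\zz$ has the kernel $\Projj_+(D_\zz)$, where
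$D_\zz$ is the selfadjoint closure of the operator
\begin{equation}\label{hyper}
e_x\mapsto\sqrt\xi\,(a_{x+1/2}e_{x+1}+a_{x-1/2}e_{x-1})-(x+\xi(z+z'+x))e_x .
\end{equation}
As $\xi\to1$, these projections converge strongly to the Gamma kernel $K^\g$,
which defines a process $P^\g_{z,z'}$. Put $\nu=z-z'$. The explicit formulas
for $K^\g$ (\cite{BO-Gamma}; \cite[Theorems 1.4, 1.5]{Ol-QI}) and Stirling's
formula give, as $x,x'\to+\infty$ with $x\asymp x'$,
\begin{equation}\label{gammaas}
\begin{gathered}
K^\g(x,x)=c_*x^{-1}+O(x^{-2}),\\
(x-x')K^\g(x,x')=\frac{2c_*}\nu\sinh\Bigl(\frac\nu2\log\frac x{x'}\Bigr)+O(x^{-1}).
\end{gathered}
\end{equation}
Here $c_*=\nu\sin\pi z\sin\pi z'/(\pi\sin\pi\nu)>0$, and for $\nu=0$ the
expressions are defined by continuity.

\subsection{Plancherel measures}
The Plancherel measure $P^{(n)}$ gives the weight $(\dim\la)^2/n!$ to each
diagram with $n$ boxes. Its poissonization is
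$P_\theta=e^{-\theta}\sum_n\theta^nP^{(n)}/n!$. We always write $\theta=s^2$.
By \cite{BOO} and \cite{Jo}, $P_\theta$ has the discrete Bessel kernel
\begin{equation}\label{bessel}
K_s(x,y)=\sum_{a\in\Z',\,a>0}J_{x+a}(2s)J_{y+a}(2s).
\end{equation}
For $s>0$ we have $K_s=\Projj_+(s(T+T^{-1})-x)$. The generating function of the
Bessel functions shows that
\begin{equation}\label{conj}
K_s=e^{s\Omega}\,\Pi\,e^{-s\Omega},\qquad \Omega=T-T^{-1}.
\end{equation}
Differentiation gives the rank two formula of \cite{BOO}:
\begin{equation}\label{dK}
\partial_sK_s(x,y)=J_{x-1/2}(2s)J_{y+1/2}(2s)+J_{x+1/2}(2s)J_{y-1/2}(2s).
\end{equation}
By analytic continuation, $K_s$ remains a correlation kernel of the complex
measure $P_\theta$ for complex $s$, and \eqref{conj}, \eqref{dK} remain true.

\section{From slowly varying difference operators to discrete sine kernel}
\label{S:sine}

The discrete sine process $P^\sine_\phi$ has the kernel
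$$
K^\sine_\phi(x,y)=\frac{\sin\phi(x-y)}{\pi(x-y)}
=\frac1\pi\int_0^\phi\cos k(x-y)\,dk .
$$

Fix $C_0>1$. Let $\alpha,\beta$ be real functions on $[-1,1]$, with
$C^2$--norms at most $C_0$, such that $\alpha\ge1/C_0$ and
$|\beta|\le2\alpha-1/C_0$. Put $\phi=\arccos(-\beta/2\alpha)$. Let $R$ be large
and $\eps=1/R$. Let $D$ be any selfadjoint operator in $\ell^2(\Z)$ such that,
for $|x|\le R-1$,
$$
De_x=\alpha(\eps(x+\tfrac12))e_{x+1}+\beta(\eps x)e_x
+\alpha(\eps(x-\tfrac12))e_{x-1}.
$$
Nothing else is assumed about $D$. Put $K=\Projj_+(D)$, and let $P$ be the
corresponding process.

We first prove a lattice version of the pointwise Weyl law (compare \cite{DL}),
using the Liouville--Green approximation.

\begin{Proposition}\label{P:weyl}
For $|x|,|y|\le R/4$ and $m=(x+y)/2$,
$$
K(x,y)=K^\sine_{\phi(\eps m)}(x,y)+O\bigl(\eps+\eps^2(x-y)^2\bigr).
$$
\end{Proposition}

\begin{proof}
\emph{Step 1: an approximate Green function.} Write $a(w)=\alpha(\eps w)$ and
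$b(w)=\beta(\eps w)$. For $\eta>0$ let $\zeta(w)$ be the root of
$a(\zeta+\zeta^{-1})+b=i\eta$ with $|\zeta|<1$. Put
$A=(a(\zeta^{-1}-\zeta))^{-1/2}$. All branches are chosen continuous in $w$.

Taking imaginary parts gives $|\zeta|^{-1}-|\zeta|\ge\eta/a$, so
$|\zeta|\le(1+c\eta)^{-1}$ for a constant $c>0$. Next,
$A^{-4}=(i\eta-b-2a)(i\eta-b+2a)$, and both factors have modulus
$\asymp1+\eta$. Finally, $2a/\zeta=i\eta-b+A^{-2}$ has modulus $\asymp1+\eta$.
Hence $|A|^2\asymp(1+\eta)^{-1}$, and for $j=1,2$ the $j$th derivatives of
$\log A$ and $\log\zeta$ are $O(\eps^j)$, uniformly in $\eta$. Define
$$
g(x,y)=-A(x)A(y)\exp\int_{\min(x,y)}^{\max(x,y)}\log\zeta(w)\,dw .
$$
Then
\begin{equation}\label{gbound}
|g(x,y)|\lesssim(1+\eta)^{-1}(1+c\eta)^{-|x-y|}.
\end{equation}
So the $\ell^2$--norm of $g(\cdot,y)$ is $O(N)$, where
$N=N(\eta)=(\eta+\eta^2)^{-1/2}$.

For $x>y$, Taylor's formula gives
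$$
a(x\pm\tfrac12)g(x\pm1,y)=a\zeta^{\pm1}g(x,y)
\Bigl(1\pm\frac{a'}{2a}\pm\frac{A'}A+\frac{\zeta'}{2\zeta}+O(\eps^2)\Bigr),
$$
with the coefficients evaluated at $x$. Add these two expressions and
$(b-i\eta)g(x,y)$. The terms of order zero cancel by the definition of $\zeta$.
The terms of order one cancel by the definition of $A$, because
$$
(\zeta-\zeta^{-1})\Bigl(\frac{a'}{2a}+\frac{A'}A\Bigr)
=\tfrac12(\zeta^{-1}-\zeta)'=-(\zeta+\zeta^{-1})\frac{\zeta'}{2\zeta}.
$$
The case $x<y$ is symmetric. For $x=y$, the terms of order one coming from
$y+1$ and $y-1$ are opposite, and the terms of order zero add up to
$-A^2(2a\zeta+b-i\eta)=1$. In all cases the remainder is
$O(\eps^2)(|g(x+1,y)|+|g(x-1,y)|)$.

\emph{Step 2: comparison with the resolvent.} Let $\chi$ be a cutoff with
Lipschitz constant $O(\eps)$, equal to $1$ for $|x|\le R/2$ and to $0$ for
$|x|\ge3R/4$. By Step 1 and \eqref{gbound}, for $|y|\le R/4$,
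$$
(D-i\eta)\chi g(\cdot,y)=e_y+\rho_y,\qquad
\Vert\rho_y\Vert\lesssim N\kappa,\qquad
\kappa=\eps^2+\eps e^{-c'R\min(\eta,1)},
$$
where $c'>0$. Let $G=(D-i\eta)^{-1}$ and $\eta\ge\eps$. Then
$Ge_y=\chi g(\cdot,y)-G\rho_y$, so
$\Vert Ge_y\Vert\lesssim N+N\kappa/\eta\lesssim N$. Since $G$ is normal,
$$
|G(x,y)-g(x,y)|\le\Vert Ge_x\Vert\,\Vert\rho_y\Vert\lesssim N^2\kappa,
\qquad\text{and}\qquad\int_\eps^\infty N^2\kappa\,d\eta\lesssim\eps.
$$

Let $D^m$ be the operator with the constant coefficients $a(m)$, $b(m)$. Then
$\Projj_+(D^m)=K^\sine_{\phi(\eps m)}$, and the Green function of $D^m$ is
$g^m(x,y)=-A(m)^2\zeta(m)^k$, where $k=|x-y|$. For $k=0$ we have
$g(x,y)=g^m(x,y)$. For $k\ge1$, the midpoint rule shows that their logarithms
differ by $O(\eps^2k^3)$. Both satisfy \eqref{gbound}, whose right side has
integral $O(1/k)$ in $\eta$. Therefore
\begin{equation}\label{Gint}
\int_\eps^\infty|G(x,y)-g^m(x,y)|\,d\eta\lesssim\eps+\eps^2k^2 .
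\end{equation}

\emph{Step 3: the projection.} For real $t$ we have
$$
\mathbf 1_{t>0}=\frac12+\frac1\pi\int_\eps^\infty\frac{t\,d\eta}{t^2+\eta^2}
+\frac1\pi\frac{\eps t}{t^2+\eps^2}+r(t),
\qquad|r(t)|\lesssim\frac{\eps^2}{t^2+\eps^2},
$$
since the integral equals $\arctan(t/\eps)$. Substitute $D$ for $t$, and note
that $t/(t^2+\eta^2)$ becomes $(G+G^*)/2$. For $\eta=\eps$ we have
$G(x,y)=O(1)$, so the third term has matrix element $O(\eps)$. For the same
$\eta$, the Cauchy--Schwarz inequality gives
$|r(D)(x,y)|\lesssim\eps^2\Vert Ge_x\Vert\Vert Ge_y\Vert\lesssim\eps$. These
two bounds also hold for $D^m$, and the integral terms are compared by
\eqref{Gint}.
\end{proof}

\begin{Theorem}\label{T:sine}
Let $L\ge1$, $W=[-L,L]\cap\Z$ and $d=d_W(P,P^\sine_{\phi(0)})$. Then
$d\lesssim L^2/R$. If $|\phi'(0)|\ge1/C_0$, and $L$ and $R$ exceed a constant,
then
$$
d\asymp\min(1,L^2/R);
$$
moreover, $d\to1$ as $R\to\infty$ and $L^2/R\to\infty$. All constants depend
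only on $C_0$.
\end{Theorem}

\begin{proof}
By monotonicity in $W$ we may assume $L\le R^{2/3}$. Put $p=\eps\phi'(0)/2$.
For $x,y\in W$ we have $\phi(\eps m)=\phi(0)+p(x+y)+O(\eps^2L^2)$. With
$q_t(x)=\phi(0)x+tpx^2$, Proposition \ref{P:weyl} gives
$$
(K-K^\sine_{\phi(0)})(x,y)=\frac{p(x+y)}\pi\int_0^1\cos\bigl(q_t(x)-q_t(y)\bigr)dt
+O(\eps+\eps^2L^2).
$$
For each $t$, the matrix $(x+y)\cos(q_t(x)-q_t(y))$ is a sum of four rank one
matrices, each of trace norm $O(L^2)$. The trace norm of the error term is at
most $|W|^{1/2}$ times its Hilbert--Schmidt norm, hence
$O(L^{3/2}(\eps+\eps^2L^2))=O(\eps L^2)$. Thus
$\Vert(K-K^\sine_{\phi(0)})_W\Vert_1\lesssim\eps L^2$.

Take $f(x)=(x/L)(1-|x|/L)$ on $W$ and $f=0$ elsewhere. Under the sine process,
$\Var S_f\le\sum_{x\ne y}(f(x)-f(y))^2/(x-y)^2\lesssim1$. Moreover,
$$
\tr f(K-K^\sine_{\phi(0)})=\frac{\phi'(0)}{6\pi}\,\eps L^2+O(\eps L+\eps^2L^3).
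$$
Apply Proposition \ref{P:two} with $\widehat W=W$ and $\delta\asymp\eps L^2$.
\end{proof}

\begin{Corollary}\label{C:bulk}
Fix $\gamma\in(0,1)$. Let $x_0\in\Z'$, $|x_0|\le(2-2\gamma)s$, and
$W=\{x:|x-x_0|\le L\}$. If $L$ and $\theta$ exceed a constant, then
$$
d_W\bigl(P_\theta,P^\sine_{\arccos(x_0/2s)}\bigr)\asymp\min(1,L^2/\sqrt\theta).
$$
The upper bound holds for all $L\ge1$. The distance tends to $1$ as
$\theta\to\infty$ and $L/\theta^{1/4}\to\infty$.
\end{Corollary}

\begin{proof}
Move the origin to $x_0$ and take $D=T+T^{-1}-x/s$ and $R=\gamma s$. Then
$\alpha=1$, $\beta(u)=-x_0/s-\gamma u$, and $|\phi'(0)|\ge\gamma/2$.
\end{proof}

\begin{Remark}
Theorem \ref{T:sine} applies in the same way to $R^{-1}D_\zz$ when $\xi$ is
fixed and $z,z'$ grow proportionally to $R$. It covers any point of the bulk,
that is, any point where the rescaled coefficients of \eqref{hyper} satisfy
$|\beta|<2\alpha$. The lower bound holds at those points where $\phi'\ne0$.
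\end{Remark}

\section{From discrete Bessel kernel to Airy kernel}\label{S:airy}

Let $\theta\ge1$ and put
$$
h=\theta^{-1/6},\qquad u_x=h(x-2s),\qquad
I_x=[u_x-\tfrac h2,u_x+\tfrac h2)\qquad(x\in\Z').
$$
The Airy process is the determinantal process on $\R$ with the projection
kernel
$$
K^\airy(u,v)=\int_0^\infty\Ai(u+t)\Ai(v+t)\,dt
=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
$$
To compare it with a lattice process, we replace each of its points $u$ by the
site $x$ with $u\in I_x$. Let $P^\airy_\theta$ be the law of the resulting
multiset. Its density is
$\rho(x)=\int_{I_x}K^\airy(u,u)\,du$. We also put
$$
K'(x,y)=\frac1h\int_{I_x}\int_{I_y}K^\airy(u,v)\,du\,dv,\qquad
\rho_1(x)=\rho(x)-K'(x,x)\ge0 .
$$

\begin{Proposition}\label{P:edge}
Let $h\le\sigma\le1$ and let $E$ be multiplication by $e^{\sigma u_x}$. Then
$$
\Vert E(K_s-K')E\Vert_1+\sum_xe^{2\sigma u_x}\rho_1(x)\lesssim h^2\sigma^{-5/2}.
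$$
\end{Proposition}

\begin{proof}
Write $w=\sigma+ip$ and $w'=\sigma+ip'$. Put $S_0(w)=w^3/3$,
$S_1(w)=2h^{-3}(\sinh hw-hw)$ and $S_t=(1-t)S_0+tS_1$. The standard integrals
for the Airy and Bessel functions read
\begin{equation}\label{ints}
\Ai(u)=\int_\R e^{S_0(w)-uw}\frac{dp}{2\pi},\qquad
J_k(2s)=h\int_{-\pi/h}^{\pi/h}e^{S_1(w)-h(k-2s)w}\frac{dp}{2\pi}.
\end{equation}
We have $\Re S_0=\sigma^3/3-\sigma p^2$ and
\begin{equation}\label{ReS}
\Re S_1=2h^{-3}(\sinh h\sigma-h\sigma)-2h^{-3}(1-\cos hp)\sinh h\sigma .
\end{equation}
So $|e^{S_t}|\lesssim e^{-\sigma p^2/3}$ for $|p|\le\pi/h$ and $0\le t\le1$,
and for all $p$ if $t=0$. Let $\Vert f\Vert_*$ be the $L^2(dp)$--norm of
$(1+h|p|)f$. On these ranges of $p$,
\begin{equation}\label{star}
\Vert w^je^{S_t}\Vert_*\lesssim\sigma^{-j/2-1/4},\qquad 0\le j\le4 .
\end{equation}

For a function $F(w,w')$ define the matrix
$$
\mathcal K[F](x,y)=\frac h{(2\pi)^2}\iint F(w,w')e^{-u_xw-u_yw'}\,dp\,dp' .
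$$
The functions $\sqrt{h/2\pi}\,e^{-iu_xp}$ form an orthonormal basis on every
interval of length $2\pi/h$. Cutting $\R$ into such intervals and using the
Cauchy--Schwarz inequality, we get
\begin{equation}\label{rank1}
\Vert E\,\mathcal K[f(w)\tilde f(w')]\,E\Vert_1\lesssim
\Vert f\Vert_*\Vert\tilde f\Vert_* .
\end{equation}
Consider the two factors
$$
Q_0=\frac1{w+w'}=\int_0^\infty e^{-t(w+w')}dt,\qquad
Q_1=\frac h{2\sinh\frac h2(w+w')}=h\sum_{a\in\Z',\,a>0}e^{-ha(w+w')}.
$$
Since $|e^{-tw}|=e^{-t\sigma}$, inserting $Q_0$ or $Q_1$ in \eqref{rank1}
multiplies the bound by $O(1/\sigma)$. By \eqref{bessel} and \eqref{ints},
$$
K'=\mathcal K[f_0(w)f_0(w')Q_0],\qquad K_s=\mathcal K[f_1(w)f_1(w')Q_1],
$$
where $f_0=e^{S_0}\sinh(hw/2)/(hw/2)$ and
$f_1=e^{S_1}\mathbf 1_{|p|\le\pi/h}$.

Replace $f_t$ ($t=0,1$) by $e^{S_t}\mathbf 1_{|p|\le1/h}$. The change in $f_t$
is $O(h^2|w|^2e^{-\sigma p^2/3})$, so its effect on the trace norm is
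$O(\sigma^{-1}\cdot h^2\sigma^{-5/4}\cdot\sigma^{-1/4})=O(h^2\sigma^{-5/2})$.

On the remaining square, $|hw|,|hw'|\le\sqrt2$, and the difference of the two
integrands is
$$
e^{S_1(w)+S_1(w')}h\,\Phi_1(hw,hw')
+\int_0^1e^{S_t(w)+S_t(w')}h^{-2}\Phi_2(hw,hw')\,dt .
$$
Here, with $\psi(y)=2(\sinh y-y-y^3/6)$,
$$
\Phi_1(y,y')=\frac1{2\sinh\frac12(y+y')}-\frac1{y+y'},\qquad
\Phi_2(y,y')=\frac{\psi(y)+\psi(y')}{y+y'} .
$$
Both functions are holomorphic for $|y|,|y'|<\pi$; for $\Phi_2$ this is because
$\psi$ is odd. Their Taylor series start in degrees $1$ and $4$, respectively.
In each monomial keep one, respectively four, of the factors $hw,hw'$ and bound
the others by $\sqrt2$. By \eqref{star} and \eqref{rank1}, the two terms
contribute $O(h^2\sigma^{-1})$ and $O(h^2\sigma^{-5/2})$.

Finally, Poincar\'e's inequality on $I_x$ gives
$\rho_1(x)\le h^2\int_0^\infty\int_{I_x}\Ai'(u+t)^2\,du\,dt$. Hence
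$\sum e^{2\sigma u_x}\rho_1(x)\lesssim
h^2\sigma^{-1}\int e^{2\sigma u}\Ai'(u)^2du$. The last integral is
$O(\sigma^{-3/2})$ by \eqref{ints}, \eqref{star} and Parseval's identity.
\end{proof}

Put $\Delta(x)=K_s(x,x)-\rho(x)$. Proposition \ref{P:edge} implies
\begin{equation}\label{absDelta}
\sum_xe^{2\sigma u_x}|\Delta(x)|\lesssim h^2\sigma^{-5/2}\qquad(h\le\sigma\le1).
\end{equation}
This order is attained even without the absolute value.

\begin{Proposition}\label{P:mean}
There is $\sigma_0>0$ such that
$\sum_xe^{2\sigma u_x}\Delta(x)\gtrsim h^2\sigma^{-5/2}$ for
$h\le\sigma\le\sigma_0$.
\end{Proposition}

\begin{proof}
By \eqref{ints} and Parseval's identity,
$$
\mathcal L:=\int e^{2\sigma u}K^\airy(u,u)\,du
=\frac{e^{2\sigma^3/3}}{2\sigma\sqrt{8\pi\sigma}},\qquad
\int e^{2\sigma u}\Ai(u)^2du=2\sigma\mathcal L .
$$
On $I_x$ we have
$e^{2\sigma u}=e^{2\sigma u_x}(1+2\sigma(u-u_x)+O(h^2\sigma^2))$. The derivative
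of $K^\airy(u,u)$ is $-\Ai(u)^2$, so
$|\int_{I_x}(u-u_x)K^\airy(u,u)\,du|\le h^2\int_{I_x}\Ai(u)^2du$. It follows
that $\sum e^{2\sigma u_x}\rho(x)=\mathcal L\,(1+O(h^2\sigma^2))$.

Similarly, by \eqref{bessel}, \eqref{ints} and \eqref{ReS},
$$
\sum_xe^{2\sigma u_x}K_s(x,x)
=\frac{\exp(4h^{-3}(\sinh h\sigma-h\sigma))}{2\sinh h\sigma}\,e^{-y}I_0(y),
\qquad y=4h^{-3}\sinh h\sigma,
$$
where $I_0$ is the modified Bessel function. Since
$e^{-y}I_0(y)=(2\pi y)^{-1/2}(1+\frac1{8y}+O(y^{-2}))$, we obtain
$$
\sum_xe^{2\sigma u_x}\Delta(x)
=\mathcal L\Bigl(\frac{h^2}{32\sigma}+O(h^2\sigma^2+h^4\sigma^{-2})\Bigr).
$$
The first term dominates when $h\le\sigma\le\sigma_0$ and $\sigma_0$ is small.
\end{proof}

\begin{Theorem}\label{T:airy}
Let $U\ge1$, $W=\{x:u_x\ge-U\}$ and $d=d_W(P_\theta,P^\airy_\theta)$. Then
$d\lesssim U^{5/2}\theta^{-1/3}$. If $U$ and $\theta$ exceed a constant, then
$$
d\asymp\min(1,U^{5/2}\theta^{-1/3});
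$$
moreover, $d\to1$ as $\theta\to\infty$ and $U/\theta^{2/15}\to\infty$.
\end{Theorem}

\begin{proof}
By monotonicity we may assume $U\le1/h$. In each $L^2(I_x)$, $x\in W$, choose an
orthonormal basis indexed by $j=0,1,\dots$, whose vector with $j=0$ is a
positive constant. The matrix $\widehat K$ of the Airy operator in these bases
defines a determinantal process $Y$ on $\widehat W=W\times\{0,1,\dots\}$.
Identify $W$ with $W\times\{0\}$, and let $\pi$ forget $j$. The multiset
$\pi(Y)$ is distributed as $P^\airy_\theta$ in $W$, because by \eqref{moments}
their characteristic functionals are the same Fredholm determinant. We have
$\widehat K_W=K'_W$, and $\pi(Y\setminus W)$ has density $\rho_1$.

Proposition \ref{P:edge} with $\sigma=1/U$ shows that Proposition \ref{P:two}
applies with $\delta\asymp h^2U^{5/2}$. This proves the upper bound. For the
other claims it suffices to find $f:W\to[0,1]$ with
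$\sum f\Delta\gtrsim h^2U^{5/2}$ and with $\Var S_f\lesssim1$ under
$P^\airy_\theta$.

Let $A\ge2$ and $\sigma=A/U$. Let $\chi$ be continuous, equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$, and linear in between. Put
$$
F(u)=\chi(u/U)\,e^{2\sigma\min(u,0)},\qquad f(x)=F(u_x).
$$
For $\sigma\le\sigma_0$ we have
$|F(u)-e^{2\sigma u}|\le e^{-A/2}e^{\sigma u}+e^{2u}$. By Proposition
\ref{P:mean} and \eqref{absDelta},
$$
\sum f\Delta\ge(c-Ce^{-A/2})h^2\sigma^{-5/2}-Ch^2
$$
with absolute constants $c,C>0$. Fix $A$ large. The required bound then holds
for all large $U$.

To estimate the variance, note first that rounding changes $F$ by $O(h/U)$, and
only on $[-U-1,1]$. This interval contains $O(U^{3/2})$ Airy points on average.
So by \eqref{moments} it is enough to bound the variance of $S_F$ under the
Airy process. The quotient $|F(u)-F(v)|/|u-v|$ vanishes if $u,v<-U$, and is
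$O(1/(U+|v|))$ if $u\ge-U$. Recall that $\Ai(u)^2\lesssim(1+|u|)^{-1/2}$ and
$\Ai'(u)^2\lesssim(1+|u|)^{1/2}$, and that both functions decay exponentially
at $+\infty$. Therefore
$$
\Var S_F\lesssim\int_{-U}^\infty\!du\int_\R
\frac{\Ai(u)^2\Ai'(v)^2+\Ai'(u)^2\Ai(v)^2}{(U+|v|)^2}\,dv
\lesssim\frac{U^{1/2}}{U^{1/2}}+\frac{U^{3/2}}{U^{3/2}}\lesssim1 .\qedhere
$$
\end{proof}

\begin{Corollary}\label{C:rows}
Let $d_k$ be the total variation distance between $(\la_i-i+\frac12)_{i\le k}$
under $P_\theta$ and the $k$ largest points of $P^\airy_\theta$. There is a
constant $C$ such that, for large $\theta$ and $k\ge C\log\theta$,
$$
d_k\asymp\min(1,k^{5/3}\theta^{-1/3}).
$$
As $\theta\to\infty$, we have $d_k\to0$ if and only if $k=o(\theta^{1/5})$, and
$d_k\to1$ if $k/\theta^{1/5}\to\infty$.
\end{Corollary}

\begin{proof}
Let $N$ be the number of points of $P^\airy_\theta$ in $W$. It is a sum of
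independent Bernoulli variables \cite{HKPV}, with mean
$\sim\frac2{3\pi}U^{3/2}$. Optimal couplings give
$d_k\le d_W+\mathrm{Prob}(N<k)$ and $d_W\le d_k+\mathrm{Prob}(N\ge k)$. Use the
first inequality with $U=(10k)^{2/3}$ and the second with $U=k^{2/3}$. By
Chernoff's bound both probabilities are at most $e^{-ck}\le\theta^{-1}$. Now
apply Theorem \ref{T:airy}. For smaller $k$, use that $d_k$ increases with $k$.
\end{proof}

\section{From poissonized Plancherel measure to Plancherel measure}
\label{S:depois}

We follow the scheme of analytic depoissonization (\cite{JS}; see also
\cite{BOO}, \cite{Bor}). Its difficult point is a bound away from the positive
axis, which we need uniformly over all events in the window. We obtain it by
showing that the wave function of $P_\theta$ and its rotation by $e^{it|\la|}$
can be told apart by a measurement made far from the window.

\begin{Proposition}\label{P:taub}
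Let $\Lambda$ be $[-s,-s/2]$ or $[s/2,s]$. Let $F$ be a function on $\Y$ with
$|F|\le1$, determined by the configuration outside $\Lambda$. For every fixed
$a>0$,
$$
\Bigl|\sum_\la P_\theta(\la)F(\la)e^{it|\la|}\Bigr|\lesssim e^{-as|t|},
\qquad|t|\le\pi .
$$
\end{Proposition}

\begin{proof}
We may assume that $s$ is large and $t>0$. In $\ell^2(\Y)$ consider the unit
vectors $\Psi(\la)=\sqrt{P_\theta(\la)}$ and $\Psi_t=e^{it|\la|}\Psi$. The sum
to be estimated is $\langle\Psi,F\Psi_t\rangle$.

Regard $\ell^2(\Y)$ as the charge zero part of the infinite wedge space
\cite{Ok-Infw}. Then $\Psi$ is the image of the vacuum under the second
quantization of $e^{s\Omega}$, so it defines the quasifree state with
correlation operator $K=K_s$. Thus, if $b$ is a Hermitian matrix with finitely
many nonzero entries and $B=\sum b(x,y)a^*(e_x)a(e_y)$, then
\begin{equation}\label{quasi}
\langle\Psi,e^{rB}\Psi\rangle=\det\bigl(1+(e^{rb}-1)K\bigr).
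\end{equation}

Choose a tent function $0\le\chi\le1$ with Lipschitz constant $O(1/s)$ and
$\sum\chi\gtrsim s$, such that $\chi(x)\ne0$ only if $x,x+1\in\Lambda$. Take
$b=e^{i\varphi}T\chi+e^{-i\varphi}\chi T^{-1}$, and call the corresponding
operator $B_\varphi$. It moves particles within $\Lambda$, so it commutes with
$F$. The mean of $B_\varphi$ in the state $\Psi$ is $\tr bK=2m\cos\varphi$,
where $m=\sum\chi(x)K(x,x+1)$. By Proposition \ref{P:weyl}, $m\gtrsim s$.

We now bound the fluctuations of $B_\varphi$ in terms of a commutator, in the
spirit of \cite{BD}. By \eqref{conj} and the identity
$e^{-s\Omega}xe^{s\Omega}=x+s(T+T^{-1})$, we have $\Vert[T,K]\Vert_2=1$ and
$\Vert[x,K]\Vert_2=\sqrt2\,s$. Comparing entries gives
$\Vert[\chi,K]\Vert_2\lesssim1$, and so $\Vert[b,K]\Vert_2\lesssim1$. Write
$b=b_0+b_1$, where $b_0=KbK+(1-K)b(1-K)$. Then $\Vert b_0\Vert,\Vert b_1\Vert\le2$
and $\Vert b_1\Vert_2=\Vert[b,K]\Vert_2$. Every nonzero term in the Dyson series
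of $K(e^{rb}-e^{rb_0})K$ contains $b_1$ at least twice. Hence this operator has
trace norm at most $r^2e^{4|r|}\Vert b_1\Vert_2^2$. The determinant in
\eqref{quasi} is that of $Ke^{rb}K$ on the range of $K$. Factoring out
$e^{rb_0}$, we get for every real $r$
\begin{equation}\label{expmom}
\langle\Psi,e^{r(B_\varphi-2m\cos\varphi)}\Psi\rangle
\le\exp\bigl(r^2e^{6|r|}\Vert b_1\Vert_2^2\bigr)\le C_r .
\end{equation}

Moving a particle one step to the right adds one box. So the law of $B_\varphi$
in the state $\Psi_t$ is the law of $B_{\varphi-t}$ in the state $\Psi$. Take
$\varphi=(\pi+t)/2$. Then $B_\varphi$ has mean $-2m\sin\frac t2$ in the state
$\Psi$ and mean $2m\sin\frac t2$ in the state $\Psi_t$. The projection
$Q=\Projj_+(B_\varphi)$ commutes with $F$. By \eqref{expmom} and Markov's
inequality, for $r>0$,
$$
|\langle\Psi,F\Psi_t\rangle|\le\Vert Q\Psi\Vert+\Vert(1-Q)\Psi_t\Vert
\le\bigl(C_r^{1/2}+C_{-r}^{1/2}\bigr)e^{-rm\sin(t/2)} .
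$$
Since $r$ is arbitrary and $m\sin\frac t2\gtrsim st$, the claim follows.
\end{proof}

For an event $F$, the function $G(\theta)=P_\theta(F)$ is entire. Put
$$
b_j(n)=\frac{n!}{2\pi i}\oint\frac{(\theta-n)^j}{j!}\,e^\theta\,
\frac{d\theta}{\theta^{n+1}},\qquad\text{so that}\quad b_0=1,\quad b_1=0 .
$$

\begin{Theorem}\label{T:depois}
Let $n$ be large, $s=\sqrt n$ and $h=n^{-1/6}$.

{\rm(i)} For the window of Corollary \ref{C:bulk} with $1\le L\le s^{2/3}$, we
have $d_W(P^{(n)},P_n)\lesssim L/s$.

{\rm(ii)} Let $W$ be the window of Theorem \ref{T:airy} with $1\le U\le1/h$. For
every fixed $m\ge1$, uniformly over the events $F$ in $W$,
$$
P^{(n)}(F)=\sum_{j<m}b_j(n)G^{(j)}(n)+O\bigl((h\sqrt U)^m\bigr).
$$
In particular, $d_W(P^{(n)},P_n)\lesssim Un^{-1/3}$.
\end{Theorem}

\begin{proof}
Let $G_m$ be the Taylor polynomial of $G$ at $n$ of degree $m-1$. By Cauchy's
formula and Stirling's formula,
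\begin{equation}\label{cauchy}
\Bigl|P^{(n)}(F)-\sum_{j<m}b_j(n)G^{(j)}(n)\Bigr|\lesssim
s\int_{-\pi}^\pi\bigl|e^{n(e^{it}-1)}\bigr|\,\bigl|(G-G_m)(ne^{it})\bigr|\,dt .
\end{equation}
Put $y=s|t|$. Then $|e^{n(e^{it}-1)}|\le e^{-2y^2/\pi^2}$ and
$|ne^{it}-n|\le sy$. In both cases the window misses one of the intervals
$\Lambda$. So Proposition \ref{P:taub} gives, for every fixed $a$,
\begin{equation}\label{tail}
\bigl|e^{n(e^{it}-1)}G(ne^{it})\bigr|\lesssim e^{-ay}.
\end{equation}
Write $\sqrt\theta=s+\zeta$, using the principal root. Then
$|\zeta|\le|\theta-n|/s$.

(i) By Proposition \ref{P:weyl},
$J_{x+1/2}(2s)^2=K_s(x,x)-K_s(x+1,x+1)=O(1/s)$ for $|x|\le(2-\gamma)s$.
Elsewhere $|J_{x+1/2}(2s)|\le1$. Hence the functions $J_{x\pm1/2}(2s)$ have
squared norm $O(L/s)$ in the $\ell^2$--space with weight $e^{-2\dist(x,W)}$.
In this space $\Omega$ has norm at most $2e$, and $e^{\zeta\Omega}$ maps
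$J_{x\pm1/2}(2s)$ to $J_{x\pm1/2}(2s+2\zeta)$. By \eqref{dK}, for some constant
$C_1$,
$$
\Vert(K_{s+\zeta}-K_s)_W\Vert_1\lesssim(L/s)e^{C_1|\zeta|}.
$$
Put $r=C_1^{-1}\log(s/L)$. For $y\le r$, Proposition \ref{P:upper} gives
$|G(ne^{it})-G(n)|\lesssim(L/s)e^{C_1y}$. So this range contributes $O(L/s)$ to
\eqref{cauchy} with $m=1$. By \eqref{tail} with $a=C_1$, the range $y>r$
contributes $O(e^{-C_1r})=O(L/s)$.

(ii) Put $\sigma=1/U$ and $r=1/(h\sqrt U)$, and let $|\zeta|\le2r$. To pass from
$J_k(2s)$ to $J_k(2s+2\zeta)$ in \eqref{ints}, one multiplies the integrand by
$e^{2\zeta\sinh hw}$. Here $|\zeta\sinh hw|\lesssim\sqrt\sigma\,|w|$. By
Parseval's identity,
$$
\sum_{x\in W}|J_{x\pm1/2}(2s+2\zeta)|^2\lesssim
h\int_\R e^{-2\sigma p^2/3+C\sqrt\sigma|p|}\,dp\lesssim\frac1r .
$$
By \eqref{dK}, $\Vert(K_{s+\zeta}-K_s)_W\Vert_1\lesssim1$. So Proposition
\ref{P:upper} shows that $|G|\lesssim1$ on the disc $|\theta-n|\le2rs$.
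Cauchy's estimates give $|(G-G_m)(ne^{it})|\lesssim(y/r)^m$ for $y\le r$, and
$|G_m(ne^{it})|\lesssim(y/r)^m$ for $y>r$. Together with \eqref{tail}, this
bounds \eqref{cauchy} by $O(r^{-m})$. For the last claim take $m=2$.
\end{proof}

\begin{Corollary}\label{C:fixed}
Corollary \ref{C:bulk}, Theorem \ref{T:airy} and Corollary \ref{C:rows} remain
true if $\theta=n$ and $P_\theta$ is replaced by $P^{(n)}$.
\end{Corollary}

\begin{proof}
By monotonicity it suffices to consider $L\le s^{2/3}$ and $U\le1/h$. The errors
$L/s$ and $h^2U$ of Theorem \ref{T:depois} then tend to zero. They do not exceed
$L^2/s$ and $h^2U^{5/2}$, and they are small compared with these quantities
when $L$ and $U$ are large. The proof of Corollary \ref{C:rows} is unchanged.
\end{proof}

\begin{Remark}
Take $F=\{\la_1\le l\}$ with $(l-2\sqrt n)n^{-1/6}$ bounded. Then Theorem
\ref{T:depois}(ii) is the depoissonization expansion that is justified in
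\cite{Bor} by means of the tameness hypothesis.
\end{Remark}

\section{From discrete hypergeometric kernel to Gamma kernel}\label{S:gamma}

Fix $(z,z')$ in the principal or complementary series, and put
$\mu=|\Re(z-z')|<1$. As in \cite{Ok-SL2} and \cite{Ol}, consider the operators
$$
\Omega e_x=a_{x+1/2}e_{x+1}-a_{x-1/2}e_{x-1},\qquad
Be_x=a_{x+1/2}e_{x+1}+a_{x-1/2}e_{x-1},
$$
and $He_x=(z+z'+2x)e_x$. They satisfy $[\Omega,H]=-2B$ and $[\Omega,B]=-2H$.
By \cite{Ol}, they come from a unitary representation of the universal cover of
$SU(1,1)$ in which the $e_x$ are analytic vectors. In particular, $\Omega$
generates a group of real unitary operators, and
\begin{equation}\label{adj}
e^{t\Omega}He^{-t\Omega}=H\cosh2t-B\sinh2t .
\end{equation}

Write $\sqrt\xi=\tanh t$ and $\unK_t=\Projj_+(D_\zz)$. Let $Y_t(x)\in\R^2$ be
the vector with the coordinates $u(x)=(e^{t\Omega}e_{1/2})(x)$ and
$v(x)=(e^{t\Omega}e_{-1/2})(x)$. We use $\wedge$ for the determinant of two
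vectors in $\R^2$.

\begin{Proposition}\label{P:flow}
We have
\begin{gather}
\partial_t\unK_t(x,x')=a_0\bigl(u(x)v(x')+v(x)u(x')\bigr),\label{flow}\\
2(x-x')\unK_t(x,x')=a_0\sinh2t\;Y_t(x)\wedge Y_t(x').\label{integ}
\end{gather}
For $t\ge1$,
\begin{equation}\label{ode}
\partial_tY_t(x)=\bigl(-1+\MM+O(|x|e^{-2t})\bigr)Y_t(x),\qquad
\MM=\begin{bmatrix}-z-z'&-2a_0\\2a_0&z+z'\end{bmatrix}.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{hyper} and \eqref{adj},
$D_\zz=(1-\xi)e^{t\Omega}(-x)e^{-t\Omega}$. So
$\unK_t=e^{t\Omega}\Pi e^{-t\Omega}$. Formulas \eqref{flow} and \eqref{integ}
follow from \eqref{adj} and the identities
$$
[\Omega,\Pi]=a_0(e_{1/2}e_{-1/2}^*+e_{-1/2}e_{1/2}^*),\qquad
[B,\Pi]=a_0(e_{1/2}e_{-1/2}^*-e_{-1/2}e_{1/2}^*).
$$
Next, the functions $\psi_k=e^{t\Omega}e_k$, $k\in\Z'$, satisfy
\begin{gather*}
\partial_t\psi_k=a_{k+1/2}\psi_{k+1}-a_{k-1/2}\psi_{k-1},\\
(z+z'+2x)\psi_k=(z+z'+2k)\cosh2t\;\psi_k
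+\sinh2t\,(a_{k+1/2}\psi_{k+1}+a_{k-1/2}\psi_{k-1}).
\end{gather*}
Take $k=\pm\frac12$ and eliminate $\psi_{\pm3/2}$. This gives
$\partial_tu=q_+u-2a_0v$ and $\partial_tv=2a_0u-q_-v$, where
$$
q_\pm=\frac{z+z'+2x-(z+z'\pm1)\cosh2t}{\sinh2t}.
$$
This implies \eqref{ode}.
\end{proof}

For $0<\tau\le1$ define
$$
\omega(\tau)=\begin{cases}\tau^{1-\mu},&z\ne z',\\
\tau\log^2(e/\tau),&z=z',\end{cases}
$$
and put $\omega(\tau)=1$ for $\tau>1$.

\begin{Theorem}\label{T:gamma}
Let $L\ge1$, $W=[-L,L]\cap\Z'$, $\tau=(1-\xi)L$ and
$d=d_W(P_\zz,P^\g_{z,z'})$. Then $d\lesssim\omega(\tau)$. If $L$ and $1/(1-\xi)$
exceed a constant, then
$$
d\asymp\omega(\tau).
$$
Moreover, $d\to1$ as $\tau\to\infty$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the upper bound.} Put $t_L=1+\frac12\log L$ and $t=t_L+r$, so that
$\tau\asymp e^{-2r}$. We may assume $r\ge0$. Since $\MM^2=(z-z')^2$, we have
$\Vert e^{\pm r\MM}\Vert\lesssim p(r)$, where $p(r)=e^{\mu r}$ if $z\ne z'$ and
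$p(r)=1+r$ if $z=z'$. Put $\delta(r)=e^{-2r}p(r)^2$. Then
$\delta(r)\asymp\omega(\tau)$, and $\int_r^\infty\delta\asymp\delta(r)$ because
$\mu<1$.

For $x\in W$ write $Y_{t_L+r}(x)=e^{-r}e^{r\MM}Z_r(x)$. By \eqref{ode},
$|\partial_rZ_r|\lesssim\delta(r)|Z_r|$. Gronwall's inequality shows that
$Z_r(x)$ has a limit $y(x)$ and that
\begin{equation}\label{Z}
|Z_r(x)|\lesssim|Z_0(x)|,\qquad|Z_r(x)-y(x)|\lesssim\delta(r)|Z_0(x)| .
\end{equation}
By unitarity, $\sum_{x\in W}|Z_0(x)|^2\le2$. Integrating \eqref{flow} from $t$
to $\infty$, we obtain
$$
\Vert(K^\g-\unK_t)_W\Vert_1\lesssim\int_r^\infty\delta\lesssim\delta(r).
$$
The upper bound follows from Proposition \ref{P:two}(i).

\emph{Step 2: the leading term on the diagonal.} Define quadratic forms on
$\R^2$ by
$$
Q_r(y)=2a_0\int_r^\infty e^{-2\rho}(e^{\rho\MM}y)_1(e^{\rho\MM}y)_2\,d\rho
=e^{-2r}Q_0(e^{r\MM}y).
$$
By \eqref{flow} and \eqref{Z},
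\begin{equation}\label{diag}
\sum_{x\in W}\bigl|(K^\g-\unK_t)(x,x)-Q_r(y(x))\bigr|\lesssim\delta(r)^2 .
\end{equation}
We claim that $\Vert Q_r\Vert\gtrsim\delta(r)$ for large $r$. The form $Q_0$ is
nonzero, since $\partial_rQ_r\ne0$. In the principal series the matrices
$e^{\pm r\MM}$ are bounded, which proves the claim. In the complementary
series, $e^{r\MM}/p(r)$ tends to a rank one matrix. Its range is spanned by an
eigenvector $y^+$ of $\MM$ with eigenvalue $\mu$. Both coordinates of $y^+$ are
nonzero because $a_0\ne0$. So $Q_0(y^+)=a_0y^+_1y^+_2/(1-\mu)\ne0$, and the claim
follows again.

\emph{Step 3: the lower bound.} Let $t\to\infty$ in \eqref{integ} and use
$\det e^{r\MM}=1$. This gives
$$
(x-x')K^\g(x,x')=\tfrac14a_0e^2L\;y(x)\wedge y(x').
$$
Let $I=[L/2,L]\cap\Z'$ and $k=\lfloor c_0L\rfloor$, where $c_0\le\frac18$ is a
small constant and $L$ is large. By \eqref{gammaas},
$|y(x)\wedge y(x')|\gtrsim1/L$ for $x,x'\in I$ at distance $k$ or $2k$. Also
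$\sum|y(x)|^2\lesssim1$. Hence, for at least half of the sites
$x\in[L/2,3L/4]$, the three vectors $\sqrt L\,y(x+jk)$, $j=0,1,2$, are bounded
and have pairwise determinants bounded away from zero.

A quadratic form on $\R^2$ is determined by its values on three pairwise
independent vectors. By compactness,
$\sum_j|Q_r(y(x+jk))|\gtrsim\Vert Q_r\Vert/L$ for each such $x$. Summing over
$x$ and using Step 2, we get, for $r$ above a constant $r_0$,
$$
\sum_{x\in I}|(K^\g-\unK_t)(x,x)|\gtrsim\delta(r).
$$
Let $f$ be the sign of $(K^\g-\unK_t)(x,x)$ on $I$, and $0$ elsewhere. By
\eqref{moments} and \eqref{gammaas}, $\Var S_f\lesssim1$ under $P^\g_{z,z'}$.
Proposition \ref{P:two}(ii) gives $d\gtrsim\omega(\tau)$ for $r\ge r_0$. If
$r<r_0$, we shrink the window until $r=r_0$. The new $L$ is still large when
$\xi$ is close to $1$, and so $d\gtrsim1$.

\emph{Step 4: large windows.} Let $\tau\to\infty$ and consider the interval
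$(L/\sqrt\tau,L]$. Under $P_\zz$ it contains a particle with probability at most
$\sqrt\tau\,\E|\la|/L\lesssim\tau^{-1/2}$. Under $P^\g_{z,z'}$, by
\eqref{gammaas}, the number of particles in it has mean
$\sim\frac12c_*\log\tau$, and its variance does not exceed its mean. So the
interval is nonempty with probability tending to $1$, and $d\to1$.
\end{proof}

\end{document}
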